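# The configuration LP for restricted assignment has integrality gap at most 7/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the configuration LP for makespan minimization under restricted assignment has integrality gap at most $7/4$. The best previous bound was $11/6$. It follows that the optimal makespan can be estimated in polynomial time within a factor $7/4+\varepsilon$. The proof replaces local search by an elementary homological argument, combined with job prices that decrease as the argument proceeds.

## 1. Introduction

In **restricted assignment**, each job $j$ has a size $p_j>0$ and a set of machines on which it is eligible. Every job must be assigned to an eligible machine, and the goal is to minimize the maximum load, called the makespan. Let $\mathrm{OPT}$ be the optimum.

Write $p(A)=\sum_{j\in A}p_j$, and likewise for other vectors. A *configuration* of machine $i$ for target $T$ is a set $C$ of jobs eligible on $i$ with $p(C)\le T$. The configuration LP asks for $x_{i,C}\ge0$ with

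$$\sum_C x_{i,C}\le1\quad\text{for every machine }i,\qquad \sum_i\sum_{C\ni j}x_{i,C}\ge1\quad\text{for every job }j.$$

Let $\mathrm{OPT}^*$ be the least feasible target. The integrality gap is the supremum of $\mathrm{OPT}/\mathrm{OPT}^*$.

**Previous results.** Lenstra, Shmoys and Tardos [9] gave a polynomial-time 2-approximation and showed that a ratio below $3/2$ is NP-hard. Svensson [12] bounded the integrality gap by $33/17$. Jansen and Rohwedder [6] improved this to $11/6$, and later gave a quasi-polynomial $(11/6+\varepsilon)$-approximation [7]. Work from 2026 [3, 11] still records $[3/2,\,11/6]$ as the known range for the gap. Better bounds are known in special cases: $5/3$ for two job sizes [5], and $1.749$ when each job has at most two eligible machines [8].

**New results.** We improve the general bound, with no assumption on sizes or eligibility.

**Theorem 1.** Every instance of restricted assignment satisfies $\mathrm{OPT}\le\frac74\,\mathrm{OPT}^*$.

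For every fixed $\varepsilon>0$, a number $T$ with $\mathrm{OPT}^*\le T\le(1+\varepsilon)\mathrm{OPT}^*$ can be computed in polynomial time ([1]; see also [6, 12]). Returning $\frac74T$ gives the following.

**Corollary 2.** For every fixed $\varepsilon>0$, one can compute in polynomial time a number between $\mathrm{OPT}$ and $(\frac74+\varepsilon)\mathrm{OPT}$.

The proof does not give a polynomial-time algorithm for finding the schedule.

**Method and credit.** A minimal counterexample yields a chain complex with nonzero homology. We take this complex apart by moves that keep the homology nonzero. Each move has a *gain*, and LP feasibility forces the total gain to be negative (Section 2). We then construct a sequence of moves with nonnegative total gain (Sections 3 and 4).

Capped dual prices, and the special role of jobs that have nowhere else to go, come from [6, 12]. Our "drop or burst" alternative is a hypergraph form of Meshulam's deletion–explosion argument [10]. Haxell and Szabó [4] applied that argument to the configuration LP of the Santa Claus problem (see also [2]), and we follow them in exhausting cheap sequences of moves first. The proof of Theorem 1 uses nothing from topology beyond the long exact homology sequence.

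## 2. Positions, moves and gains

Scale the sizes so that $\mathrm{OPT}^*=4$. Then every $p_j\le4$. Suppose that no schedule has makespan at most $7$. Delete jobs until the job set $J$ is inclusion-minimal with this property. The LP remains feasible for target $4$.

By removing jobs from configurations and adding empty configurations, we may assume that all LP constraints are equalities. Thus each machine $i$ has a random configuration $C_i$, with $p(C_i)\le 4$ and

$$\sum_i\Pr[j\in C_i]=1\qquad(j\in J).\tag{1}$$

A job is **huge** if $p_j\ge3$ and **short** if $p_j\le2$. The letters $u,u'$ always denote huge jobs.

Each job has a **price** $z_j\ge0$. Initially this is its *full price* $\min(p_j,3)$, and it never increases. With respect to the current prices, put

$$y_i=\mathbb E\,z(C_i)\le4.$$

We use two simple facts.

* **(F1)** At full prices, if $t\ge0$ and $p(A)>7-t$, then $z(A)\ge6-t$. Indeed, either $A$ contains two huge jobs or $z(A)\ge p(A)-1$.
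* **(F2)** A configuration containing a huge job $u$ has price at most $3+(4-p_u)=7-p_u$.

### 2.1 Positions

A **position** consists of:

* a status for each job: *pending*, *settled* or *discarded*;
* a set of *open* machines;
* for each open machine $i$, a *list* $L_i$ of jobs, a *stock* $S_i$ of jobs, and a family of subsets of $L_i$ called its *conflicts*;
* an integer $d$.

Only pending jobs may have their prices lowered. Discarded jobs have price $0$. All our positions satisfy the following for each open machine $i$.

* **(I1)** $L_i$ and $S_i$ partition the non-discarded jobs eligible on $i$. Jobs in $S_i$ are settled, are not huge, and lie in no list.
* **(I2)** Every conflict $D$ of $i$ has $p(S_i\cup D)>7$.

A **cell** is a tuple $(A_i)$, indexed by the open machines, such that $A_i\subseteq L_i$ contains no conflict of $i$, and every pending job lies in at least one $A_i$. A job may lie in several $A_i$. The *degree* of the cell is

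$$\sum_i|A_i|-\#\{\text{pending jobs}\}.$$

Let $\mathcal X$ be the graded $\mathbb F_2$-vector space with the cells as a basis. The boundary of a cell is the sum of all cells obtained by removing one job from one $A_i$. A removal that uncovers a pending job contributes zero.

Up to a degree shift, $\mathcal X$ is the augmented simplicial chain complex of the conflict-free tuples, modulo the tuples that miss a pending job. Hence $\partial^2=0$. The position is **live** if $H_d(\mathcal X)\ne0$.

In the **initial position**, all machines are open and all stocks are empty. The list $L_i$ contains all jobs eligible on $i$, and the conflicts are its subsets of size greater than $7$. One arbitrary job $j_0$ is settled, all other jobs are pending, and $d=0$.

**Lemma 3.** The initial position is live.

*Proof.* No cell uses $j_0$, since such a cell would give a schedule of $J$ with makespan at most $7$. The cells of degree $0$ are therefore the schedules of $J\setminus\{j_0\}$ with makespan at most $7$. One exists by minimality, and its boundary is zero.

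In a cell of degree $1$, exactly one job occurs twice, so the boundary has exactly two terms. Every boundary in degree $0$ thus has an even number of terms, and a single cell is not a boundary. ∎

### 2.2 Moves

We use five operations. All of them preserve (I1) and (I2), and only the last two change $d$.

* **Store** a pending non-huge job $j$ that lies in exactly one list $L_i$. Move $j$ from $L_i$ to $S_i$, settle it, and replace each conflict $D$ of $i$ by $D\setminus\{j\}$.
* **Discard** a pending job. Set its price to $0$, remove it from all lists, and delete all conflicts containing it.
* **Drop** one conflict of one machine.
* **Close** an open machine $i$ with *content* $A\subseteq L_i$. Let $R$ be the set of jobs of $A$ that are already settled; these are the *repeats*. The machine ceases to be open, the other jobs of $A$ become settled, and $d$ decreases by $|R|$. Other lists and conflicts are unchanged.
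* **Burst** $i$ with content $A$. Close $i$ with content $A$, and then increase $d$ by $1$.

A **move** is an operation that takes a live position to a live position. The **gain** of closing is

$$z(S_i)+z(A\setminus R)+3|R|-y_i\ \ge\ z(S_i\cup A)-y_i .$$

The gain of bursting is the same expression minus $3$. The other moves have gain $0$.

Every move reduces the combined number of open machines, list entries and conflicts. So every sequence of moves is finite.

**Lemma 4.** Consider a sequence of moves, possibly interleaved with price reductions, from the initial position to a position with no open machine. Its total gain is negative.

*Proof.* The final position is live, so it has no pending job and $d=0$. Hence the number of repeats equals the number of bursts, and their contributions of $+3$ and $-3$ cancel.

Every non-discarded job other than $j_0$ contributes its final price exactly once, either through a stock or through the content that settled it. The value of $y_i$ when $i$ ceases to be open is at least its final value. With final prices, (1) therefore bounds the total gain by

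$$z(J)-z_{j_0}-\sum_i\mathbb E\,z(C_i)=-z_{j_0}<0.\qquad∎$$

**Lemma 5.** In a live position the following moves exist.

**(a)** Every pending job lies in some list. If it is not huge and lies in exactly one list, it can be stored.

**(b)** If $j\in L_i$ lies in no conflict of $i$, then $j$ is pending and can be discarded.

**(c)** Every open machine can be closed with some content.

**(d)** If $j\in L_i$ is settled, then $i$ can be closed with a content containing $D\setminus\{j\}$, for some conflict $D\ni j$ of $i$. We call this *closing $i$ through $j$*.

**(e)** For every conflict $D$ of $i$, either $D$ can be dropped or $i$ can be burst with a content containing $D$. We call this *testing $D$*.

*Proof.* We begin with two observations.

*Fixing a content.* Let $\mathcal Q$ be $\mathcal X$, or the quotient of $\mathcal X$ by a subcomplex defined by a condition on $A_i$ alone. Filter $\mathcal Q$ by $|A_i|$. The successive quotients are direct sums of complexes $\mathcal X_A$, where $\mathcal X_A$ is spanned by the cells with $A_i=A$ and its boundary acts only on the other machines.

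By the long exact sequence, if $H_e(\mathcal Q)\ne0$, then $H_e(\mathcal X_A)\ne0$ for some $A$ occurring in $\mathcal Q$. Closing $i$ with content $A$ produces exactly the complex $\mathcal X_A$, with all degrees lowered by the number of repeats.

*Cones.* If $j\in L_i$ is not pending, the cells for which $A_i\cup\{j\}$ is conflict-free span a subcomplex with zero homology. A contracting homotopy adds $j$ to $A_i$ if it is absent, and gives zero otherwise.

We now prove the five claims.

(a) A cell exists, so every pending job lies in a list. If $L_i$ is its only list, every cell has the job in $A_i$. Storing it then gives an isomorphic graded complex.

(b) Let $\mathcal X^\circ$ be the complex in which $j$ need not be covered. By the cone observation it has zero homology, so $j$ must be pending. The cells that do not use $j$ span a subcomplex $\mathcal Y$, which is the complex after discarding $j$, and $\mathcal X^\circ/\mathcal Y=\mathcal X$. The connecting map $H(\mathcal X)\to H(\mathcal Y)$ is an isomorphism that lowers $\sum_k|A_k|$ by one. The number of pending jobs also falls by one, so the degree is preserved.

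(c) Fix a content in $\mathcal X$.

(d) Take the quotient by the cone subcomplex for $j$, which does not change homology, and fix a content $A$. Then $A$ is conflict-free and $A\cup\{j\}$ is not.

(e) Let $\mathcal X'\supseteq\mathcal X$ be the complex after dropping $D$. The sequence

$$H_{d+1}(\mathcal X'/\mathcal X)\to H_d(\mathcal X)\to H_d(\mathcal X')$$

is exact. So either $H_d(\mathcal X')\ne0$, and we drop $D$, or $H_{d+1}(\mathcal X'/\mathcal X)\ne0$. The quotient is spanned by the cells with $D\subseteq A_i$, so in the second case fixing a content gives the burst. ∎

It remains to contradict Lemma 4 by reaching a position with no open machine, with nonnegative total gain.

## 3. First stage: full prices

In this stage every non-discarded job has its full price. Starting from the initial position, perform nonempty sequences of moves with nonnegative total gain for as long as they exist. We reach a **stalled** position, from which every nonempty sequence of moves has negative total gain.

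In that position put $s_i=p(S_i)=z(S_i)$.

**Proposition 6.** In the stalled position, every open machine $i$ has $s_i\ge1$, and every job of $L_i$ lies in a conflict of $i$. Every conflict of $i$ has the form $\{u,f\}$, where $u$ is huge and

$$1<p_f<3,\qquad 3<s_i+p_f<4.$$

The rest of this section proves the proposition.

### 3.1 The possible conflicts

No move of gain $0$ is available. By Lemma 5:

* every job of $L_i$ lies in a conflict of $i$;
* every pending non-huge job lies in at least two lists;
* every test made in the stalled position results in a burst.

Every list is nonempty, since otherwise closing the machine would gain $s_i-y_i\ge0$.

By (I2) and (F1),

$$\text{closing a machine through a short job }j\text{ gains at least }2-p_j\ge0.\tag{2}$$

Hence every short job in a list is pending, and so lies in at least two lists.

For a conflict $D$ of $i$, put $\beta(D)=z(S_i\cup D)-3$. By (F1), $\beta(D)\ge3$. Testing $D$ gains at least $\beta(D)-y_i$. If $j\in D$ is short, we can then close another machine through $j$. Therefore

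$$\beta(D)<y_i\le4,\qquad\text{and}\qquad\beta(D)+2-p_j<4\ \text{ for short }j\in D.\tag{3}$$

In particular, **every job in a list has size and price greater than 1**.

Every conflict contains a huge job, since otherwise $\beta(D)>4$. If it contains two, then (3) forces $D=\{u,u'\}$ and $s_i<1$, with $\beta(D)=3+s_i$.

Otherwise $D=\{u\}\cup F$, where $F$ has no huge job, and

$$\beta(D)=s_i+p(F)>7-p_u\ge3.\tag{4}$$

If $|F|\ge2$, its smallest job $f$ is short, and (3) gives $s_i+p(F\setminus\{f\})<2$. So $|F|=2$, both jobs have size less than $2$, and $s_i<1$. Call such a conflict a **triple**.

A configuration with at most one job from $L_i$ has price at most $\max_D\beta(D)$. This follows from the formulas for $\beta$, using (F2) when the job is huge. By (3), some configuration therefore contains two jobs from $L_i$, so $L_i$ contains a short job. Applying (3) to a conflict containing that job gives $s_i<3$. By (4), this excludes $F=\emptyset$.

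There are thus two kinds of open machine.

* A **heavy** machine has $s_i\ge1$. All its conflicts are as in Proposition 6.
* A **light** machine has $s_i<1$. Its conflicts are pairs $\{u,u'\}$, pairs $\{u,f\}$ with $p_f>3-s_i>2$, and triples. It has at least one triple.

### 3.2 There is no light machine

Suppose that $a$ is light.

**Step 1. For every triple $\{u,f,g\}$ of $a$, there is a machine $b\neq a$ such that $f$ and $g$ each lie in exactly the lists $L_a$ and $L_b$.**

Assume $p_f\le p_g$. If the claim fails, there are distinct open machines $b,c\ne a$ such that $L_b$ contains $f$ and $L_c$ contains $f$ or $g$. Test the triple, then close $b$ and $c$ through these jobs. By (2), the total gain is at least

$$(s_a+p_f+p_g-4)+(2-p_f)+(2-p_g)\ge0,$$

a contradiction.

Call such a machine $b$ a *neighbour* of $a$. Its *bundle* $B$ is the set of short jobs in $L_a\cap L_b$. These jobs are pending and lie in no other list.

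Every conflict of $a$ or $b$ that meets $B$ has the form $\{u\}\cup F$ with $F\subseteq B$. For a heavy machine this is immediate, and for a light machine it follows from Step 1.

Let $f$ be a smallest job of $B$, and choose a triple $D=\{u,f,g\}$ of $a$. Put

$$q=p_f,\qquad q'=p_g,\qquad w_i=s_i+p(B)\quad(i\in\{a,b\}).$$

Then

$$1<q\le q'<2,\qquad s_a+q+q'>3.\tag{5}$$

**Step 2. We have $|B|=2$ if $b$ is heavy and $|B|=3$ if $b$ is light. Moreover,**

$$w_b>3+q',\qquad y_a+y_b>3+s_a+w_b=3+s_b+w_a.\tag{6}$$

Test $D$, and then close $b$ through $f$. The content of $b$ contains $D'\setminus\{f\}$ for some conflict $D'=\{u'\}\cup F'$ of $b$ with $f\in F'\subseteq B$. The total gain is at least

$$G=(s_a+q+q'-y_a)+(3+s_b+p(F')-q-y_b)>s_a+q'-2>-1.$$

Any additional job in either content would add more than $1$ to this bound. If $g\in F'$, then $g$ would be a repeat, adding $3-q'>1$. Since the position is stalled, neither happens.

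After these two moves no list contains a job of $B$. By Lemma 5(a), the two contents cover $B$. Hence $B$ is the disjoint union of $F'$ and $\{g\}$. This gives $|B|$ and, by (4), the first inequality in (6). The second inequality is $G<0$.

**Step 3. The machine $a$ has only one neighbour.**

Suppose $c$ is another neighbour, with bundle $B_c$ and with $q'_c$ in the role of $q'$. Make the two moves of Step 2 for $b$, and then close $c$ by Lemma 5(c). Its content must contain $B_c$, by Lemma 5(a).

By (6) for $c$, this last move gains more than $q'_c-1$. The total gain exceeds $s_a+q'+q'_c-3$. This is positive, because (5) gives $s_a+2q'>3$ and $s_a+2q'_c>3$. We have a contradiction.

Thus the short jobs of $L_a$ are exactly $B$. The same holds for $L_b$ if $b$ is light.

For $i\in\{a,b\}$, call a job of $L_i$ **outer** if it lies in no conflict of $i$ that meets $B$. Consider a configuration $C$ of $i$ without outer jobs. Either its non-discarded jobs lie in $S_i\cup B$, or it contains a huge job from a conflict $\{u\}\cup F$ with $F\subseteq B$. In the latter case $z(C)\le s_i+p(F)$, by (F2) and (4). At $b$, such an $F$ is a proper subset of $B$, by Step 2. So for configurations without outer jobs,

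$$z(C)\le w_i,\qquad\text{and}\qquad z(C)\le w_b-q\ \text{ if }i=b\text{ and }B\not\subseteq C.\tag{7}$$

**Step 4. The machine $b$ has a conflict disjoint from $B$.**

Suppose not. Then $b$ has no outer jobs. Put

$$\rho=\Pr[B\not\subseteq C_b],\qquad\mu=\Pr[z(C_a)>3+s_a].$$

We have $y_a\le3+s_a+\mu(1-s_a)$. By (6) and (7), $w_b-y_b\ge(1-\rho)(q'-1)+\rho q$. The second inequality in (6) now gives

$$\mu(1-s_a)>(q'-1)+\rho(1+q-q').\tag{8}$$

A configuration counted by $\mu$ contains at least two jobs of $L_a$, and hence at least one job of $B$. If $q\ge1+s_a$, it contains at least two jobs of $B$, because no job of $L_a\setminus B$ then fits in a configuration with a job of $B$.

Put $k=1$ if $q<1+s_a$, and $k=2$ otherwise. By (1),

$$k\mu\le\mathbb E|C_a\cap B|\le|B|-\mathbb E|C_b\cap B|\le3\rho.$$

Since $q'-1$ and $1+q-q'$ are positive, the right side of (8) is at least

$$\mu\Big[\big(1-\tfrac k3\big)(q'-1)+\tfrac k3\,q\Big].$$

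By (5), $q'-1>2-s_a-q$. For $k=1$, the bracket therefore exceeds $(4-2s_a-q)/3>1-s_a$. For $k=2$, it exceeds $(2-s_a+q)/3\ge1$. Both contradict (8).

**Step 5. A way to finish off a light machine.**

Let $i\in\{a,b\}$ be light. Define the random variable

$$V_i=\begin{cases}2&\text{if }C_i\text{ contains an outer job},\\ z(C_i)&\text{otherwise.}\end{cases}$$

Suppose the other machine of the pair has been burst, possibly a third machine has been closed, and all jobs of $B$ are still pending. We claim that some further sequence of moves gains at least

$$\min\{w_i-2,\ w_i-\mathbb EV_i\}.\tag{9}$$

First store all of $B$ at $i$, so that its stock has price $w_i$. Then test, one by one, the conflicts of $i$ that were disjoint from $B$. Each has price greater than $5$, so a burst gains at least $w_i+5-3-4=w_i-2$.

If all these conflicts are dropped, discard the outer jobs by Lemma 5(b). Each outer job has size greater than $2$, so now $y_i\le\mathbb EV_i$. Closing $i$ gains at least $w_i-\mathbb EV_i$. This proves the claim.

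**Step 6. The machine $b$ is not heavy.**

Suppose it is. Then $s_b>3-q$, because $f\in L_b$.

By Step 4, $b$ has a conflict $\{u,r\}$ with $r\notin B$. Test it. The gain is at least $s_b+p_r-4>-1$, so the content is exactly $\{u,r\}$. If $r$ is short, it lies in the list of a machine other than $a$ and $b$; close that machine through $r$. In either case the gain so far is at least $s_b-2>1-q$, and all of $B$ is still pending.

Let $\omega$ be the probability that $C_a$ contains an outer job. By (6), (7) and $w_a\ge2q$,

$$2-q<s_b-1<y_a-w_a\le\omega(4-2q).$$

Hence $\omega>1/2$, and $w_a-\mathbb EV_a\ge\omega(w_a-2)\ge q-1$. Also $w_a-2\ge q-1$. Applying (9) to $a$ makes the total gain positive, a contradiction.

**Step 7. The machine $b$ is not light.**

Suppose it is. Then Steps 1–5 also apply with $a$ and $b$ exchanged, with the same bundle. By (1), we may name the two machines so that $\Pr[B\subseteq C_b]\le1/2$.

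By Step 4, $a$ has a conflict disjoint from $B$. Test it. The gain is at least $-1$, so the content is exactly that conflict, and all of $B$ is still pending. It suffices to show that (9) is at least $1$ for $i=b$. Certainly $w_b-2>1$.

Let $\omega$ be the probability that $C_b$ contains an outer job. Let $\tau$ be the probability that $C_b$ has no outer job and $B\not\subseteq C_b$. Then $\omega+\tau\ge1/2$. Put

$$e=q'-q\in[0,1),\qquad X=(1-\tau)(q'-1)+\tau q=q'-1+\tau(1-e).$$

By (6) and (7),

$$w_b-y_b\ge X,\qquad w_b-\mathbb EV_b\ge X+2\omega.$$

By (6) and (5),

$$X<y_a-3-s_a\le1-s_a\le\min\{1,\ q+q'-2\}.$$

Thus $\tau(1-e)<2-q'$ and $\tau(1-e)<q-1$. Adding these gives $\tau<1/2$. Consequently

$$w_b-\mathbb EV_b\ \ge\ X+1-2\tau\ =\ q'-\tau(1-e)-2\tau e\ >\ q'-(q-1)-e\ =\ 1.$$

The total gain is positive, a contradiction.

Steps 6 and 7 show that no light machine exists. This proves Proposition 6. ∎

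## 4. Second stage: decreasing prices

We continue from the stalled position. From now on, $s_i$ keeps its value from that position. Let $L_i^0$ be the list of $i$ at that time, and let $h(C)$ be the price of $C$ at that time.

For every non-huge $f\in L_i^0$, define the constants

$$m_{if}=\Pr[h(C_i)>s_i+p_f],\qquad \theta_{if}=\frac{m_{if}\,(p_f-1)}{1-m_{if}},$$

with $\theta_{if}=\infty$ if $m_{if}=1$. As we shall see, $\theta_{if}$ is a discount on $f$ that machine $i$ can afford.

We proceed in rounds. At the start of each round, put

$$\delta=\min\Big(\{\tfrac12\}\cup\{\theta_{if}:\ i\text{ open},\ f\in L_i\text{ not huge}\}\Big).$$

Give every pending job $f$ with $p_f<5/2$ the price $p_f-\delta$. Other prices are unchanged. Lists only shrink, so $\delta$ never decreases and prices never increase. Pending jobs have size greater than $1$, so their prices stay positive.

**Proposition 7.** In every round in which some machine is open, there is a nonempty sequence of moves with nonnegative total gain.

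*Proof.* By Proposition 6, every conflict is either a pair $\{u,f\}$ or a singleton $\{u\}$ obtained from such a pair by storing $f$.

Closing a machine $k$ through a non-huge job $f$ puts a huge job in its content. The gain is therefore at least

$$3+s_k-y_k\ \ge\ s_k-1\ \ge\ \max\{0,\,2-p_f\}.\tag{10}$$

If we can store a job, discard a job, close a machine with an empty list, or close a machine through a settled non-huge job, we are done. So assume that:

* all lists are nonempty;
* every job of $L_i$ lies in a conflict of $i$;
* every non-huge job in a list is pending and lies in at least two lists.

For a non-huge $f\in L_i$, to **play** $(i,f)$ means to test a conflict $\{u,f\}$ of $i$ and, if $i$ bursts, to close another machine $k$ through $f$. If the conflict is dropped, the gain is $0$. Otherwise it is at least

$$\big(z(S_i)+z_f-y_i\big)+\big(3+s_k-y_k\big).\tag{11}$$

**Case 1. Some open machine $i$ has stored a job during the second stage.**

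Let $f$ be the largest job stored at $i$ during this stage. Then $z(S_i)\ge s_i+z_f>5/2$.

If $L_i$ contains a non-huge job $r$, play $(i,r)$. By (10) and (11), a burst leads to a total gain of at least

$$\tfrac52+\big(p_r-\tfrac12\big)-4+(2-p_r)=0.$$

Otherwise every job $u\in L_i$ is huge and forms a singleton conflict. By (I2) for the pair it came from, and by the choice of $f$, we have $7-p_u<s_i+p_f$. We show that $y_i\le z(S_i)$, so that closing $i$ has nonnegative gain.

Let $C$ be a configuration of $i$. If $h(C)\le s_i+p_f$, then

$$z(C)\le z(S_i)+(p_f-z_f).$$

Now suppose $h(C)>s_i+p_f$. By (F2), $C$ contains no job of the current list, so $z(C)=z(C\cap S_i)$. Also, $C$ contains some $r\in L_i^0\setminus\{f\}$.

* If $f\notin C$, then $z(S_i\setminus C)\ge z_f\ge p_f-1$.
* If $f\in C$, then $r$ is not huge, so $s_i+p_r>3$. The part of the first-stage stock outside $C$ has size, and hence price, at least $s_i+p_f+p_r-4>p_f-1$.

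In both cases $z(C)\le z(S_i)-(p_f-1)$. Taking expectations,

$$y_i-z(S_i)\le(1-m_{if})(p_f-z_f)-m_{if}(p_f-1)\le0.$$

The last inequality holds because $p_f-z_f\le\theta_{if}$ when $f$ was stored, and its price has not changed since.

**Case 2. No open machine has stored a job during the second stage.**

Now all conflicts are pairs and $z(S_i)=s_i$. Let $t_i$ be the largest size of a non-huge job in $L_i$. We claim that

$$y_i\le\max\{s_i+t_i,\ 4-2\delta\}.\tag{12}$$

A configuration with at most one job of $L_i$ has price at most $s_i+t_i$. When that job is huge, this follows from (F2) and (I2).

If a configuration contains two jobs $f,r\in L_i$, then neither is huge. Proposition 6 gives $p_f\le4-p_r<1+s_i$ and $p_f<4-s_i$. Adding these gives $p_f<5/2$, and likewise $p_r<5/2$. Both jobs are discounted, so the configuration has price at most $4-2\delta$. This proves (12).

*Case 2a. Some open machine has $s_i+t_i>4-2\delta$.*

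Among these machines choose $i$ with $t_i$ largest. Play $(i,f)$, where $p_f=t_i$. By (12), the first term of (11) is at least $-(p_f-z_f)$.

If $s_k+t_k\le4-2\delta$, the second term is at least $2\delta$. Otherwise it is at least $3-t_k\ge3-p_f$. The discount $p_f-z_f$ is zero unless $p_f<5/2$, in which case it is $\delta\le1/2$. So $p_f-z_f\le\min\{\delta,\,3-p_f\}$, and (11) is nonnegative.

*Case 2b. Every open machine has $s_i+t_i\le4-2\delta$.*

Since $s_i+t_i>3$, we have $\delta<1/2$. Hence $\delta=\theta_{if}$ for some open $i$ and some non-huge $f\in L_i$. Play $(i,f)$.

Put $\eta=p_f-1>0$ and $m=m_{if}=\delta/(\delta+\eta)$. Then

$$y_i\le(1-m)(s_i+p_f)+4m\le s_i+p_f+m,$$

and $y_k\le4-2\delta$ by (12). So (11) is at least

$$(-\delta-m)+(s_k-1+2\delta)\ \ge\ \delta+\max\{0,1-\eta\}-\frac{\delta}{\delta+\eta}.$$

If $\eta\ge1$, this is clearly nonnegative. If $\eta<1$, it is nonnegative because

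$$(\delta+\eta)(\delta+1-\eta)=\delta+\delta^2+\eta(1-\eta)\ge\delta.\qquad∎$$

**Proof of Theorem 1.** The first stage has nonnegative total gain. By Proposition 7, the second stage continues with nonnegative gain in each round as long as some machine is open. Every sequence of moves is finite, so we reach a position with no open machine, with nonnegative total gain.

This contradicts Lemma 4. Hence a schedule of makespan at most $7=\frac74\,\mathrm{OPT}^*$ exists. ∎

Together with the known lower bound (see [5]), the integrality gap lies in $[3/2,\,7/4]$.
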